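\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{{\noindent\bf Proof:\/}}{$\Box$\vskip 0.1in}
\newcommand{\mycase}[1]{\smallskip\noindent{\underline{Case~#1}:}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Relax}{{\mbox{\sf Relax}}}
\newcommand{\Spend}{{\mbox{\sf Spend}}}
\newcommand{\SafeMix}{{\mbox{\sf SafeMix}}}

\title{FIFO Buffer Management: Below $3/2$ in General,\\ and Optimal for Non-Decreasing Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study deterministic online algorithms for a preemptive FIFO buffer of
size $B$, where the goal is to transmit packets of maximum total weight.
The best published bounds on the competitive ratio for large buffers,
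$1.419$ and $\sqrt3\approx 1.732$, are at least twenty years old. We give an
algorithm with ratio $1.49+O(1/\sqrt B)$ for arbitrary weights. As a
consequence, switches with many large FIFO queues admit a ratio below $3$.
When packets arrive in order of non-decreasing weight, we determine the
optimal ratio up to $O(1/B)$: it is the root $R^*\approx 1.4196$ of
$4R(R-1)^2=1$.
\end{abstract}

\section{Introduction}

A FIFO buffer is a waiting line with limited room and no overtaking.
Suppose that cheap packets stand at the front and valuable ones gather
behind them. If we serve the cheap packets, a burst may overflow the line
while the valuable ones are still waiting. If we throw them out, the burst
may never come.

Formally, weighted packets arrive over time at a buffer of size $B$.
One packet can be transmitted per step, and packets must leave in the order
of arrival. Any packet may be dropped at any time. We want to maximize the
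total weight transmitted. We consider the general problem and two variants.

\emph{Non-Decreasing Weights:} Each packet is at least as heavy as all
earlier packets. The best known lower bound for large buffers uses
instances of this kind.

\emph{Multiple Queues:} Several buffers share one link. In each step the
algorithm also chooses the buffer that transmits.

Kesselman et al.~\cite{KLMPSS} studied this model together with the
bounded-delay model, in which deadlines replace the limits on space and
order. Bienkowski et al.~\cite{Mole} generalized the latter to collecting
items from a dynamic queue. Among other results, they obtained the golden
ratio $\phi$ for non-decreasing weights, the class used in the lower bounds
for bounded delay. Vesel\'y et al.~\cite{VCJS} later achieved $\phi$ for all
bounded-delay instances, and pointed to the FIFO model as still wide open.

In the FIFO model the greedy algorithm has ratio $2$~\cite{KLMPSS}. This
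was lowered to $1.983$ by Kesselman, Mansour and van Stee~\cite{KMS}, to
$1.75$ by Bansal et al.~\cite{BFKMSS}, and to $\sqrt3$ by Englert and
Westermann~\cite{EW}. All three results concern versions of one preemptive
greedy rule, which cannot do better than $1.707$~\cite{EW}. The lower bound
is $1.419$ for large buffers~\cite{KMS} and $1.434$ for $B=2$ (see the
survey~\cite{Gold}). With only two weights, the optimal ratio for large
buffers is about $1.282$~\cite{EW}. For multiple queues and arbitrary
weights, the best published ratio we know of is $3$~\cite{AR04}.

\smallskip
\emph{Our results.}
For non-decreasing weights we give a simple algorithm with ratio
$R^*+O(1/B)$, where $R^*\approx1.4196$ solves $4R(R-1)^2=1$. This matches the
lower bound of~\cite{KMS}. Hence any stronger lower bound for large buffers
must use weights that sometimes decrease.

For arbitrary weights we prove an upper bound of $1.49+O(1/\sqrt B)$. In the
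limit, this is within $5\%$ of the lower bound and removes more than three
quarters of the gap. Passing below $3/2$ has a further consequence: a
reduction of Azar and Richter~\cite{AR05} now gives ratio $2.98+O(1/\sqrt B)$
for multiple queues. We do not determine the optimal ratio for arbitrary
weights, and we obtain no improvement for small buffers.

We build on three earlier ideas. Tracking the adversary by marks that the
algorithm maintains itself comes from algorithm {\sf MarkAndPick}
of~\cite{Mole}. Paying for drops from an account was used for two weights
in~\cite{EW}. Staying inside a convex set of states by a minimax argument
goes back to Blackwell~\cite{Bla}.

The proof of one technical lemma is given in the appendix.

\section{Preliminaries}

Each step consists of any number of \emph{arrivals}, followed by a
\emph{transmission} of at most one packet. After handling an arrival, an
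algorithm may hold at most $B$ packets. We call them \emph{pending}, and the
earliest of them is the \emph{head}. Weights are positive. An algorithm is
\emph{$R$-competitive} if, on every instance, the optimal gain is at most $R$
times its gain. (An additive constant would not affect the lower bound, since
weights can be scaled.) We write $x^+=\max(x,0)$, and whenever a ratio $R$ is
fixed we put $r=R-1$.

Let {\Relax} be the algorithm that ignores the FIFO order: it always sends
its heaviest packet, and on overflow it drops its lightest one. The following
fact is standard.

\begin{fact}\label{fact:relax}
The gain of {\Relax} is at least the optimal gain.
\end{fact}

\begin{proof}
Fix $\theta\ge0$ and count only packets heavier than $\theta$. {\Relax} loses
such a packet only when it is left with $B$ of them, and sends one whenever
it has one. By induction on time, no schedule has more of them sent, nor more
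of them sent or pending. Now integrate over $\theta$.
\end{proof}

\section{FIFO Buffers---Non-Decreasing Weights}

In this section we show that the optimal ratio for non-decreasing weights is
$R^*\pm O(1/B)$.

\subsection{Lower Bound}

The next theorem is due to Kesselman, Mansour and van Stee~\cite{KMS}. We
include a proof to exhibit the exact constant and the form of the instances.

\begin{theorem}\label{thm:lower}
Every deterministic algorithm has ratio at least $R^*-O(1/B)$, even for
non-decreasing weights.
\end{theorem}

\begin{proof}
Consider an $R$-competitive algorithm, where we may assume that
$1.4\le R\le R^*$. The adversary plays in phases. A phase with weight $u$
opens with $B$ packets of weight $u$. Starting in the same step, one packet
of weight $y=2Ru$ arrives per step, and the adversary sends it at once. The
phase ends when the algorithm sends a packet of weight $y$, or after $B+1$
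steps. Denote its length by $t+1$. The next phase has weight $y$.

Let $D$ be the adversary's gain minus $R$ times the algorithm's gain, both
counted before the phase. The input could stop after the $B$ opening packets,
so $D\le rBu$. We also have
\[
 D+(B-1)u\;\le\; Rtu+r(t+1)y .
\]
For $t=B$ this follows from $D\le rBu$. For $t<B$, let the input stop at the
end of the phase. From the start of the phase on, the adversary then gains
$(t+1)y+(B-1)u$, while the FIFO order limits the algorithm to $tu+(t+1)y$.

If the game continues, the next value of $D$ is $D'\ge D+t(y-Ru)-ry$. With
$d=D/(Bu)$ and $d'=D'/(By)$, the last two inequalities give
\[
 d'\;\ge\;\frac{d+1/(2R)}{2R-1}-O(1/B).
\]
Iterating, we get $\liminf d\ge 1/(4rR)-O(1/B)$. Since $d\le r$ in every
phase, $4Rr^2\ge1-O(1/B)$.
\end{proof}

\subsection{Upper Bound of $R^*$}

Let $R=R^*$, $B\ge12$ and $K=\lfloor B/6\rfloor$. Our algorithm simulates
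{\Relax}. Let $A$ be the total weight of the packets that the algorithm has
sent or holds, and let $M$ be the same quantity for {\Relax}. The
\emph{account} is $G=RA-M$. By $n$ we denote the number of pending packets of
the algorithm.

\paragraph{Algorithm~{\Spend}:}
\begin{quote}
on an arrival: append the packet and update $G$;\\
\hspace*{0.3in}\underline{while} $n>B$, or $n>K$ and $G>0$
\underline{do} drop the head and update $G$\\
on a transmission: send the head, if there is one
\end{quote}

\begin{theorem}\label{thm:mono}
For non-decreasing weights, {\Spend} is $R^*(1+1/K)$-competitive.
\end{theorem}

\emph{Basic idea:}
Only overflows can drive the account far below zero. We therefore track the
value $G_\theta$ that it would have after a long burst of weight $\theta$.
From this value we set aside a reserve for each light packet in the buffer and
for each heavy packet that {\Relax} has yet to send. An arrival creates a new
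reserve, but it also pays for drops that free old ones.

\smallskip
\emph{Notation:}
Let $P$ and $Q$ be the multisets of pending weights of {\Spend} and {\Relax},
respectively. Let $\ell$ be the weight of the head or, if $n=0$, of the last
packet released. Initially $\ell$ is the weight of the first packet. Note that
$\ell$ never decreases, and that all released packets heavier than $\ell$ are
pending for {\Spend}. For $0<\lambda\le\theta$ define
\begin{align*}
G_\theta&=G+rB\theta-R\sum_{w\in P}\min(w,\theta)+\sum_{v\in Q}\min(v,\theta),\\
H(\theta,\lambda)&=G_\theta+r\theta-r\sum_{w\in P}(\theta-w)^+
   -\sum_{v\in Q}\big(\min(v,\theta)-r\theta-\lambda\big)^+,\\
\mu(\theta,\lambda)&=\frac{r(\theta-\lambda)}{R\lambda}.
\end{align*}
As functions of $\lambda$, $H$ is non-decreasing and $\mu$ is decreasing.

\begin{lemma}\label{lem:mono}
After each arrival (with its drops) and each transmission,
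\begin{description}
\item{(a)} $G\ge-R\ell$, and
\item{(b)} $H(\theta,\ell)+\mu(\theta,\ell)\min(G,0)\ge0$ for all $\theta\ge\ell$.
\end{description}
\end{lemma}

\begin{proof}
We begin with an observation.

\smallskip\noindent
$(\ast)$ If $n\le K$, then (a) implies (b).

\smallskip\noindent
Indeed, each $w\in P$ subtracts at most $R\theta$ from $H$. The last sum in
$H$ has at most $n$ non-zero terms, each at most $(1-r)\theta$. Thus
$H\ge G+(r(B+1)-2n)\theta$. By (a), $G+\mu\min(G,0)\ge-R\theta$. So the left
side of (b) is at least $(rB-1-2n)\theta\ge0$.

In particular, the lemma holds initially. We now proceed by induction.

\mycase{1} A transmission. The account does not change, so (a) is preserved.
If the buffer was empty, (b) follows from $(\ast)$. Otherwise {\Spend} sends
weight $\ell$, and {\Relax} sends some weight $h\ge0$. Then $H(\theta,\ell)$
changes by
\[
 \ell+r\theta-\min(h,\theta)+\big(\min(h,\theta)-r\theta-\ell\big)^+\;\ge\;0 .
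\]
Raising $\ell$ to its new value cannot decrease the left side of (b).

\mycase{2} An arrival of weight $x$. Let $\lambda\le x$ be the weight of the
head after all drops. Fix $\theta\in[\lambda,x]$ and let
$\mu=\mu(\theta,\lambda)$. By (b), before the arrival we have
\begin{equation}\label{eq:H}
 H(\theta,\lambda)+\mu G\;\ge\;0 .
\end{equation}
Appending the packet increases $G$ by at least $rx\ge r\theta$ and does not
decrease $G_\theta$. So $H$ decreases by at most $((1-r)\theta-\lambda)^+$.
With $\xi=\theta/\lambda$ we have
\[
 \mu r\theta-\big((1-r)\theta-\lambda\big)
   =\frac{\lambda}{R}\,\big(r^2\xi^2-\xi+R\big)\;\ge\;0,
\]
because $4Rr^2=1$. Dropping a packet of weight $w\le\lambda$ decreases $G$ by
$Rw$ and increases $H$ by $r(\theta-w)\ge\mu Rw$. Hence (\ref{eq:H}) still
holds after all drops.

Next we check (a). It is clear if there was no drop, or if $G>0$ just before
the last drop. Otherwise the buffer is now full, so $G\ge G_\lambda$. Then
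(\ref{eq:H}) with $\theta=\lambda$ gives $G_\lambda\ge-r\lambda$.

Finally we check (b). If $G>0$ then $n\le K$, and $(\ast)$ applies. If
$G\le0$, then (\ref{eq:H}) is exactly (b) for $\theta\le x$. For $\theta\ge x$,
the slope of $H$ in $\theta$ is at least $r(B+1-n)\ge r$, and by (a) the slope
of $\mu G$ is at least $-r$. So (b) holds for these $\theta$ too.
\end{proof}

\begin{proof}[of Theorem~\ref{thm:mono}]
Only drops decrease $A$ or $G$. If there are none, then $G\ge0$ at the end.
Otherwise, after the last drop we have $n\ge K$, so $A\ge K\ell$ and
$G\ge-R\ell\ge-RA/K$. The inequality $G\ge -RA/K$ then persists to the end.
In both cases $M\le R(1+1/K)A$, and Fact~\ref{fact:relax} completes the proof.
\end{proof}

\section{FIFO Buffers---Arbitrary Weights}

The previous analysis relies on free space being filled only by heavy packets.
In general, light packets can take this space and delay later heavy ones. We
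handle this with an invariant that treats different positions of the queue
differently. Throughout this section $R=1.49$ and $r=0.49$.

\begin{theorem}\label{thm:main}
For all integers $K\ge1$ and $B\ge2K+3$, there is a deterministic online
algorithm with competitive ratio at most
\[
 1.49\cdot\frac{K+1}{K}\cdot\frac{B+1}{B-2K-2}\,.
\]
\end{theorem}

For $K=\lceil\sqrt B\rceil$ this is $1.49+O(1/\sqrt B)$. The bound is below
$\sqrt3$ for $B\ge400$ (take $K=14$), and below $3/2$ for $B\ge200{,}000$
(take $K=316$).

We first reduce the problem to a fractional game. Then we introduce marks that
bound the adversary's gain in this game. Finally, we give the algorithm.

\subsection{The Fractional Game}

Fix $N\ge2$. The algorithm always holds a queue of exactly $N$ packets.
Initially these are \emph{dummies}, of weight $0$. Two kinds of events occur,
in any order.
\begin{description}
\item{\emph{Arrival.}} A packet is appended, and then a lightest one of the
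$N+1$ packets is discarded.
\item{\emph{Round.}} The algorithm picks a \emph{duration} $\sigma\in[0,1]$ and
gains $\sigma w$, where $w$ is the weight of the head. The head is removed and
a dummy is appended.
\end{description}
The adversary may accept any fraction (\emph{mass}) of an arriving packet, and
may discard mass at will. After each arrival it holds mass at most $N-1$. In a
round it may send mass at most $\sigma$, in any order. We call a fractional
algorithm \emph{$R$-competitive} if, whenever it holds only dummies, the
adversary's gain is at most $R$ times its own, and it would pick $\sigma=1$ in
a round.

\begin{lemma}\label{lem:round}
An $R$-competitive fractional algorithm for $N=B-2K-1$ yields an algorithm for
a buffer of size $B$ with the ratio stated in Theorem~\ref{thm:main}.
\end{lemma}

\begin{proof}
We simulate the fractional algorithm. Its \emph{clock} is the total duration of
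all rounds so far. In step $t=1,2,\dots$ we pass on the arrivals and then play
rounds while the clock is below $t$. This terminates, because after $N$ rounds
only dummies remain. The clock is then in $[t,t+1)$. Each step has at least one
round, so eventually after the last arrival only dummies remain.

Let $\beta=(N-1)/(B+1)$. The fractional adversary can accept mass $\beta$ of
each packet of an optimal schedule. If that schedule sends the packet in step
$t$, the adversary sends this mass while the clock is in $[t,t+1)$. It then
holds parts of at most $B+1$ packets at a time, so this is feasible. Hence the
fractional algorithm gains at least $\beta/R$ times the optimum.

Group consecutive rounds into \emph{blocks}, closing a block as soon as its
duration reaches $K$. When a block closes, select the $K$ heaviest heads
removed in it, and put them in a \emph{line} in their original order. In each
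step the real algorithm sends the first packet of the line, if any (sending a
dummy means idling). A block has duration less than $K+1$. So its fractional
gain is at most the total weight of its $K+1$ heaviest heads, and thus at most
$(K+1)/K$ times the selected weight.

We store the line, the $K$ heaviest heads of the open block, and the simulated
queue. These three groups are in order of arrival, so the FIFO rule is obeyed.
It remains to bound the length of the line. Suppose that it is empty at the
start of step $s$ and is served in each of the steps $s,\dots,t-1$. If $q$
blocks close in steps $s,\dots,t$, then $(q-1)K<t-s+2$. So in step $t$ the line
has at most $qK-(t-s)\le K+1$ packets. In total we store at most $N+2K+1=B$
packets.
\end{proof}

\subsection{Marks and Moves}

\emph{Basic idea:}
We keep \emph{tokens} that stand for packets the adversary may still hold. In
each round we pay for the heaviest tokens, as if the adversary were sending
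them. Tokens are attached to our own packets, and a mark records how much token
weight a packet carries. When the head leaves, its tokens are passed to packets
behind it.

\smallskip
\emph{Notation:}
Each packet in the queue has a weight $w$ and a \emph{floor} $f$. It is divided
into finitely many \emph{pieces} of total mass $1$. A piece has a \emph{mark}
$y$ and a \emph{grain} $u$, where $f\le u\le y\le w$. There are two kinds of
pieces:
\[
 \text{\emph{coarse}: } u=y, \qquad\qquad \text{\emph{fine}: } 0<u\le\tfrac37\,y .
\]
A piece of mass $\delta$ carries tokens of weight $u$ and of total mass
$\delta y/u$ (mass $\delta$ if it is coarse). Floors are non-increasing from
the head to the tail. A new dummy has floor $0$ and one coarse piece with mark
$0$. We also keep a number $X$, the total \emph{charge}, initially $0$.

\paragraph{Arrivals.}
Let $x$ be the arriving weight and $m$ the discarded weight. Each floor $f$ is
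raised to $\max(f,m)$. Each piece with grain at most $m$ becomes coarse with
mark $m$. The new packet, if kept, has floor $m$ and one coarse piece with mark
$x$.

\paragraph{Rounds.}
First, make all pieces of the head coarse, keeping their marks. The tokens of
the head now have mass $1$. Next, select tokens of total mass $1$ from the
whole queue, heaviest first. Let $\tau$ be the smallest selected weight.
Splitting pieces as needed, match the tokens of the head with the selected
tokens, so that each selected token of the head is matched with itself. This
gives finitely many \emph{pairs}, of total mass $1$.

Consider one pair. Let $v$ be the weight of its head tokens and $u\ge v$ the
weight of its selected tokens. If $u=v$, the pair is \emph{trivial}, and it
contributes duration $1$ per unit of mass. Otherwise the selected tokens lie on
a piece of another packet. We call this piece the \emph{owner}, and denote its
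mark by $y$ and its floor by $f$. Since floors are non-increasing, $f\le v$.
Let $d=v$ if the owner is coarse, and $d=f$ if it is fine. We allow the
following \emph{moves}, described per unit of mass of the pair.
\begin{description}
\item{\emph{Send.}} The duration is $1$. Mass $(u-v)/(y-d)$ of the owner
becomes coarse with mark $d$.
\item{\emph{Drop.}} The duration is $v/u$. The owner does not change.
\item{\emph{Refine}} (available only if the owner is coarse and
$v\le\frac37y$). The duration is $v/u$. Mass $v/y$ of the owner becomes fine,
with mark $y$ and grain $v$.
\end{description}
In all cases, including trivial pairs, $X$ increases by $u$ times the duration.
A move changes mass at most $u/y$ of the owner. This is the mass that carries
the matched tokens, so different pairs do not interfere.

An \emph{action} divides the mass of each non-trivial pair among its available
moves. The duration $\sigma$ of the round is the total duration of all pairs.
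Clearly $\sigma\le1$, and $\sigma=1$ if only dummies are present. All stated
conditions on floors, grains and marks are preserved.

\begin{lemma}\label{lem:charge}
For any choice of actions, whenever only dummies are present, the adversary's
gain is at most $X$.
\end{lemma}

\begin{proof}
Let $W$ be the adversary's gain. Let $U(\theta)$ be the sum of
$\text{mass}\cdot(\text{weight}-\theta)^+$ over the adversary's packets, and
let $T(\theta)$ be the same sum over the tokens. We show that
\begin{equation}\label{eq:dom}
 W+U(\theta)\;\le\;X+T(\theta)+\theta\qquad\text{for all }\theta\ge0 .
\end{equation}
The lemma follows by taking $\theta=0$.

\mycase{1} An arrival. For $\theta\ge m$, the right side increases by
$(x-\theta)^+$, and the left side by no more. Afterwards all tokens have weight
at least $m$, and their mass is at least $N$. So as $\theta$ decreases from
$m$, the right side grows at rate at least $N-1$, and the left side at rate at
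most $N-1$.

\mycase{2} A round. By Jensen's inequality, $T$ does not decrease if tokens of
one weight are replaced by tokens with the same total weight and no larger
mass. We call this \emph{merging}. Making the head coarse is a merge.

Next, remove tokens of total mass $\sigma$ and add their total weight to $X$.
For a trivial pair we remove the head tokens. For any other pair we remove
selected tokens, with mass equal to the duration. All removed tokens have
weight at least $\tau$. So for $\theta\le\tau$, the right side of
(\ref{eq:dom}) increases by $\sigma\theta$, and the left side by at most
$\sigma\theta$. The tokens heavier than $\tau$ have mass at most $1$. Hence on
$[\tau,\infty)$ the right side is non-decreasing in $\theta$, while the left
side is non-increasing. Thus (\ref{eq:dom}) is preserved for all $\theta$.

The tokens present after the round are now obtained by further merges. Consider
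a unit of head tokens of weight $v$ in a non-trivial pair. In Refine, they
simply become the tokens of the new fine piece. In Drop, they are merged into
mass $v/u$ of weight $u$. In Send, with $\delta=(u-v)/(y-d)$, they are merged
into mass $\delta$ of weight $d$ and mass $1-\delta y/u$ of weight $u$.
\end{proof}

\subsection{Upper Bound of $1.49$}

A piece with mark $y$, in a packet with weight $w$ and floor $f$, has the
\emph{value}
\[
 g(\theta)=R\max(w,\theta)-\max(y,\theta)-\rho\,\big(y-\max(f,\theta)\big)^+
\]
per unit of mass. Here $\rho=r$ if the piece is coarse, and $\rho=0.02$ if it
is fine. The first two terms measure what this part of the buffer is worth if a
burst of weight $\theta$ ends the input. The last term is a reserve for future
drops. Fine tokens are paid for slowly, which is why they need only a small
reserve. Let $g_k(\theta)$ be the total value of the $k$-th packet in the
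queue.

We evaluate each $g_k$ at a random point. Let $Z_1,\dots,Z_N$ be non-negative
random variables with finite means; only their individual distributions matter.
Put
\[
 \pi_j(\theta)=\Pr[Z_j>\theta],\qquad
 S_j(v)=\int_v^\infty\big(R\pi_j(\theta)-r\big)^+d\theta .
\]
The sequence is \emph{admissible} if, for all $v\ge0$,
\begin{description}
\item{(A1)} $\E(Z_k-v)^+\le\E(Z_j-v)^+$ whenever $k\le j$, and
\item{(A2)} $\E(Z_k-v)^+\ge0.54\,S_j(v)-0.46\,v$ for all $k,j$.
\end{description}
Informally, (A1) says that later positions are more exposed to bursts, and (A2)
limits how much more. The admissible sequences of distributions form a convex
set, because $\E(Z_k-v)^+$ is affine in the distribution and $S_j(v)$ is
convex.

Let $A$ be the gain of the fractional algorithm so far. A state is \emph{safe}
if
\[
 \Phi(Z_1,\dots,Z_N)\;=\;RA-X+\sum_{k=1}^N\E\,g_k(Z_k)\;\ge\;0
\]
for every admissible sequence. The initial state is safe, since a dummy has
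value $r\theta$.

\paragraph{Algorithm~{\SafeMix}:}
\begin{quote}
on an arrival: update the floors and the pieces\\
in a round: form the pairs, and take an action that leads to a safe state
\end{quote}

We have to show that such an action always exists.

\begin{lemma}\label{lem:arrival}
An arrival preserves safety.
\end{lemma}

\begin{proof}
Fix an admissible sequence for the new state. Each piece that stays in the
queue satisfies $g^{\rm new}(\theta)\ge g^{\rm old}(\max(\theta,m))$. Suppose
that the new packet is kept, and that the $k$-th packet of the old queue is
discarded. The new packet has value $r\max(m,\theta)$. This is also the value
of the discarded packet at the point $\max(\theta,m)$.

We build a sequence for the old state. Each surviving packet keeps its
variable, and the discarded packet, if it is an old one, gets a copy of $Z_k$.
This sequence is admissible. Then we replace each variable $Z$ by $\max(Z,m)$.
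For $v\ge m$, this changes neither side of (A1) or (A2). For $v<m$, each side
equals its value at $m$ plus $m-v$. So the sequence remains admissible.

By (A1), $\E\max(m,Z_k)\le\E\max(m,Z_N)$. Therefore the new value of $\Phi$ is
at least the old value on the constructed sequence, which is non-negative.
\end{proof}

We now turn to a round. Number the positions after the round by $2,\dots,N+1$,
and fix an admissible sequence $Z_2,\dots,Z_{N+1}$. Let $w$ be the weight of the
head, and define
\[
 z=\E Z_{N+1},\qquad
 \varphi(v)=\max_{2\le j\le N+1}\big(0.54\,S_j(v)-0.46\,v\big)^+ .
\]
Consider a non-trivial pair whose owner is at position $j$ and has coefficient
$\rho$. Let $p$ be the average of $\pi_j$ on $[d,y]$. We define the
\emph{costs} of the moves as
\begin{align*}
 c_{\rm Send}&=(u-v)\big((1+\rho)p-\rho\big),\\
 c_{\rm Drop}&=(1-v/u)\,Rw,\\
 c_{\rm Refine}&=(1-v/u)\big(Rw-0.47\,v(1-p)\big).
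\end{align*}
A trivial pair has cost $0$. The next lemma is proved in the appendix.

\begin{lemma}\label{lem:key}
Each pair, under a suitable available move if it is non-trivial, has cost at
most $rz+\varphi(v)-R\varphi(w)$.
\end{lemma}

\begin{lemma}\label{lem:step}
In a round that starts in a safe state, some action leads to a safe state.
\end{lemma}

\begin{proof}
We first find an action that is good for the fixed sequence
$Z_2,\dots,Z_{N+1}$. The function $\varphi$ is convex, has slopes in $[-1,0]$,
and vanishes for large $v$. Hence $\varphi(v)=\E(Z_1-v)^+$ for some
non-negative random variable $Z_1$.

The sequence $Z_1,\dots,Z_N$ is admissible. Indeed, (A2) for the given sequence
says that $\varphi(v)\le\E(Z_k-v)^+$ for all $k\ge2$, which yields (A1).
Condition (A2) with $k=1$ and $j\ge2$ holds by the definition of $\varphi$.
With $j=1$ it follows from $S_1(v)\le\E(Z_1-v)^+$ and (A1).

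We compare $\Phi(Z_2,\dots,Z_{N+1})$ after the round with
$\Phi(Z_1,\dots,Z_N)\ge0$ before it. The difference consists of three parts,
which we count per unit of mass of each pair.
\begin{description}
\item{(i)} The head piece disappears. Its expected value was at most
\[
 \E\big[R\max(w,Z_1)-\max(v,Z_1)\big]=Rw-v+R\varphi(w)-\varphi(v).
\]
\item{(ii)} The new dummy contributes $rz$.
\item{(iii)} The quantity $RA-X$ and the value of the owner together increase
by at least $Rw-v-c$, where $c$ is the cost.
\end{description}
To verify (iii), note that $RA-X$ increases by $Rw-u$ times the duration. This
settles trivial pairs and Drop. In Send, the expected value of the owner
increases by
\[
 \frac{u-v}{y-d}\int_d^y(1+\rho)(1-\pi_j(\theta))\,d\theta=(u-v)(1+\rho)(1-p).
\]
In Refine we have $u=y$ and $d=v\ge f$, and it increases by
\[
 \frac vy\,(r-0.02)\int_f^y(1-\pi_j(\theta))\,d\theta\;\ge\;0.47\,v(1-v/u)(1-p).
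\]
So the difference is at least $rz+\varphi(v)-R\varphi(w)-c$ per unit of mass.
By Lemma~\ref{lem:key}, we can choose the moves so that it is non-negative for
every pair.

It remains to find one action that is good for all sequences. The actions form
a polytope. The value of $\Phi$ after the round is affine in the action, and
also in the sequence of distributions. Take finitely many admissible sequences.
Each of their convex combinations is admissible, so it has a good action. By
von Neumann's minimax theorem, one action is good for all of them. By
compactness of the polytope, one action is good for all admissible sequences.
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:arrival} and~\ref{lem:step}, {\SafeMix} is well defined and
its state is always safe. The all-zero sequence is admissible. When only
dummies are present, it gives $RA\ge X$. By Lemma~\ref{lem:charge}, {\SafeMix}
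is $R$-competitive in the fractional game. The theorem now follows from
Lemma~\ref{lem:round}.
\end{proof}

\subsection{Multiple Queues}

Azar and Richter~\cite{AR05} proved that a $c$-competitive algorithm for one
preemptive FIFO buffer yields a $2c$-competitive algorithm for any number of
such buffers sharing one link. We may assume that our algorithm never idles
with a non-empty buffer. (Simulate it, and always send the earliest of its
pending packets that has not really been sent yet.) This gives the following.

\begin{corollary}
For any number of preemptive FIFO queues of size $B$ and arbitrary weights,
there is a deterministic algorithm with ratio $2.98+O(1/\sqrt B)$.
\end{corollary}

\section{Final Comments}

For large buffers, the optimal ratio is $R^*\approx1.4196$ when weights are
non-decreasing, and it lies between $R^*$ and $1.49$ in general. The main open
problem is (1)~\emph{whether $R^*$ is achievable for all instances}. Most of our
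loss has one source. {\Spend} turns the whole surplus $rx$ of an arrival into
drops at once. {\SafeMix} postpones its drops, and so counts only on the part
above the floor. Two other questions are (2)~\emph{to extend the improvement to
small buffers}, and (3)~\emph{to find an explicit rule with ratio below $3/2$}.
{\SafeMix} is defined through a minimax argument, and we make no claim about
its running time.

\appendix

\section{Arbitrary Weights: Proof of Lemma~\ref{lem:key}}

Recall that $R=1.49$, $r=0.49$ and $v\le w$.

\subsection{Preliminary Bounds}

By (A1), $\E Z_j\le z$ for all $j$. Each $\pi_j$ is non-increasing. So if $q$
is its average on an interval with right endpoint $h$, then $qh\le z$. In
particular, $p\le z/y$. For a fine owner we also have $u\le\frac37y$. Thus, for
a non-trivial pair,
\begin{equation}\label{eq:send}
 \frac{c_{\rm Send}}{1-v/u}\;\le\;
 \begin{cases}
  1.49\,z-0.49\,u & \text{if the owner is coarse,}\\
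  0.4372\,z-0.02\,u & \text{if the owner is fine.}
 \end{cases}
\end{equation}

Suppose that $S=S_j(v)>0$. Let $h>v$ be the right endpoint of the interval on
which $R\pi_j>r$, and let $q$ be the average of $\pi_j$ on $[v,h]$. Then
\begin{equation}\label{eq:witness}
 S=(h-v)(Rq-r),\qquad r/R<q\le1,\qquad qh\le z .
\end{equation}
By the AM-GM inequality, $S\le(\sqrt{Rqh}-\sqrt{rv})^2$. Since $Rqh>rv$, we get
\begin{equation}\label{eq:sqrt}
 \sqrt S\;\le\;\sqrt{Rz}-\sqrt{rv}.
\end{equation}

\begin{fact}\label{fact:S}
For all $j$ and $v$, we have $S_j(v)\le rz+\varphi(v)$.
\end{fact}

\begin{proof}
We may assume that $S=S_j(v)>rz$. Then (\ref{eq:sqrt}) gives
$rv<(\sqrt R-\sqrt r)^2z$, and hence $Rv<0.835z$. By (\ref{eq:witness}) and
AM-GM,
\[
 S+v=h(Rq-r)+Rv(1-q)\le z\Big(2.325-\frac{0.49}{q}-0.835\,q\Big)\le1.05\,z .
\]
Therefore $\varphi(v)\ge S-0.46(S+v)\ge S-rz$.
\end{proof}

\subsection{Choosing the Move}

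Suppose first that $\varphi(w)=0$. Trivial pairs are immediate, and for the
others we use Send. For a coarse owner,
$c_{\rm Send}=\int_v^y(R\pi_j-r)\le S_j(v)$, so Fact~\ref{fact:S} applies. For
a fine owner, $c_{\rm Send}\le rz$ by (\ref{eq:send}).

If $w=0$, then $v=0$ and Drop has cost $0$. This suffices, since (A2) gives
$\varphi(0)\le z$.

From now on assume that $w>0$ and $\varphi(w)>0$. By scaling, let $w=1$. Choose
$i$ such that $\varphi(1)=0.54S-0.46$, where $S=S_i(1)$. Then $S>0.851$. Take
$h$ and $q$ as in (\ref{eq:witness}) for $S_i(1)$, and let $s=Rq-r>0$. On
$[0,1)$ we have $\pi_i\ge q$, so $\varphi(v)\ge\varphi(1)+(1-v)(0.54s+0.46)$.
It is therefore enough to bound the cost by the affine function
\[
 L(v)=r\big(z-\varphi(1)\big)+(1-v)(0.54s+0.46).
\]

\paragraph{The endpoints of $L$.}
By (\ref{eq:sqrt}), we have $z>1.76$ and $S\le1.49z+0.49-1.7089\sqrt z$. Hence
\[
 L(1)\;\ge\;\Gamma(z):=0.0957(z+1)+0.452\sqrt z .
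\]
The function $\Gamma$ is increasing and concave, and
\[
 \Gamma(1.76)>0.863,\quad \Gamma(2.6)>1.073,\quad
 \Gamma(3.9)>1.361,\quad \Gamma(4.6)>1.505 .
\]
Next, $z\ge qh=q+Sq/s$, where $q=(s+0.49)/1.49$ and $q/s>0.54$. Using $S>0.85$,
we obtain
\begin{align*}
 L(0)&\ge0.49\big(q+0.46+0.85\,(q/s-0.54)\big)+0.54s+0.46\\
     &\ge0.9+0.86s+0.13/s\;>\;1.56\;>\;R .
\end{align*}
In particular $L>0$ on $[0,1]$, which settles trivial pairs.

\paragraph{Reduction to $v=1$.}
Fix a non-trivial pair, and treat $u$, $y$ and $p$ as constants. We consider
Send, Drop and, only if the owner is coarse and $u\ge7/3$, also Refine. Under
this condition Refine is available, because $v\le1$. Each cost has the form
$(1-v/u)\,k(v)$. Here $k$ is a constant for Send, $k=R$ for Drop, and
$k(v)=R-0.47(1-p)v$ for Refine.

Choose the move with the smallest $k(1)$, and put $\kappa=k(1)^+\le R$. In each
of the three cases, $k(v)\le(1-v)R+v\kappa$ on $[0,1]$. So the cost is at most
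\[
 (1-v/u)\big((1-v)R+v\kappa\big).
\]
This polynomial is convex in $v$. At $v=0$ it equals $R\le L(0)$. Thus it
remains to show that
\[
 C:=(1-1/u)\,\kappa\;\le\;\Gamma(z).
\]
This is clear if $C\le0$, so assume that $u>1$ and $\kappa>0$. Then $C$ is at
most $(1-1/u)k(1)$ for each of the moves considered. Since $C\le R<\Gamma(4.6)$,
we may also assume that $z\le4.6$.

\mycase{1} The owner is fine. We use the inequality
$(1-1/u)(a-bu)\le(\sqrt a-\sqrt b)^2$. Send alone, and the average of Send and
Drop, give respectively
\[
 C\le\big(\sqrt{0.4372z}-\sqrt{0.02}\big)^2
 \qquad\text{and}\qquad
 C\le\big(\sqrt{0.2186z+0.745}-0.1\big)^2 .
\]
Both bounds are convex in $z$. The first is below $0.55$ at $z=1.76$ and below
$1.356$ at $z=3.9$. The second is below $1.355$ at $z=3.9$ and below $1.496$ at
$z=4.6$. Since $\Gamma$ is concave, $C\le\Gamma(z)$ on all of $[1.76,4.6]$.

\mycase{2} The owner is coarse and $u<7/3$. Drop gives
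$C\le\frac47R<0.86<\Gamma(z)$.

\mycase{3} The owner is coarse and $u\ge7/3$. Since $p\le z/u$, Send and Refine
give $C\le\min(C_1(z),C_2(z))$, where
\[
 C_1(z)=(1-1/u)(1.49z-0.49u),\qquad C_2(z)=(1-1/u)(1.02+0.47z/u).
\]

\mycase{3.1} $2.6\le z\le4.6$. Then
\[
 C_2(z)=1.02\Big(1-\frac1{u^2}\Big)+(0.47z-1.02)\,\frac1u\Big(1-\frac1u\Big)
 \le0.765+0.1175z .
\]
The right side is below $\Gamma$ at both ends of the interval, and hence
throughout it.

\mycase{3.2} $1.76\le z\le2.6$. By concavity, $\Gamma(z)\ge0.42+z/4$ here. For
fixed $u$, the slope of $C_1$ is greater than $1/4$, and the slope of $C_2$ is
less than $1/4$. So $\min(C_1,C_2)-z/4$ is largest at the point where
$C_1=C_2$. Write this point as $z=au$. Then $a>0$ and
\[
 u\,(1.49a-0.49)=1.02+0.47a ,
\]
so $1.49a-0.49>0$. The common value of $C_1$ and $C_2$ is
$(u-1)(1.49a-0.49)=1.51-1.02a$. We need it to be at most $0.42+au/4$. After
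multiplying by $1.49a-0.49$, this condition becomes
\[
 1.6373\,a^2-1.8689\,a+0.5341\;\ge\;0 .
\]
It holds for all $a$, because $1.8689^2<3.493$ and
$4\cdot1.6373\cdot0.5341>3.497$. This completes the proof of
Lemma~\ref{lem:key}. $\Box$

\end{document}
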